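\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\geta}{{\overline{\eta}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\title{Variants of formal nearby cycles without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
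\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mieda's theorem on variants of formal nearby cycles.
The variants are obtained by sheafifying a single complex of presheaves. Their relation with the
compactly supported cohomology of the generic fiber comes from computing the stalks of one direct image.
The argument uses neither duality nor blow-ups, and it proves this relation without assuming
that the formal scheme is locally algebraizable.
\end{abstract}

\section{Introduction}
Let $R$ be a complete discrete valuation ring with separably closed residue field, $X$ a scheme locally of
finite type over $R$, and $\cX$ its completion along a closed subscheme $Y$ of the special fiber $X_s$.
Berkovich \cite{Ber94,Ber96} showed that the restriction of the nearby cycle $R\psi_X\Lambda$ to $Y$ can be
computed from the generic fiber of $\cX$. With Rapoport--Zink spaces in view, Mieda \cite{Mie} showed that
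$\cX$ also determines the local cohomology of $R\psi_X\Lambda$ at the points of $Y$, and he related it to
the compactly supported cohomology of the generic fiber.

The purpose of this paper is to give a simpler proof of his main result \cite[Theorem 1.1]{Mie}.
We prove it in the following form; the terminology is recalled at the end of this section.

\begin{thm}\label{thm:main}
Let $\cX$ be a locally noetherian formal scheme over $\Spf R$ and $\cZ=(\cZ_1,\cZ_2)$ a pair of closed formal
subschemes of $\cX_s$. To these data one can attach an object $R\Psi_{\cX,\cZ}\Lambda$ of
$D^+(\cX_\red,\Lambda)$ so that the following hold.
\begin{enumerate}
\item A morphism $f\colon\cX'\to\cX$ induces
$f_\red^*R\Psi_{\cX,\cZ}\Lambda\to R\Psi_{\cX',f^{-1}\cZ}\Lambda$, compatibly with composition.
Thus $R\Psi_{\cX,\cZ}\Lambda$ is equivariant for any group acting on $\cX$ and preserving $\cZ$.
\item Let $\cX$ be the completion of $X$ along $Y$ as above, and let $\cZ$ be induced by closed subschemes
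$Z_1,Z_2$ of $X_s$. Write $j\colon Z_2\setminus Z_1\hookrightarrow X_s$. There is a functorial isomorphism
\[
 R\Psi_{\cX,\cZ}\Lambda\cong(Rj_*Rj^!R\psi_X\Lambda)|_Y.
\]
\item Put $R\Psi_{\cX}\Lambda=R\Psi_{\cX,(\varnothing,\cX_s)}\Lambda$. There is a canonical morphism from
$R\Psi_{\cX}\Lambda$ to Berkovich's formal nearby cycle $R\Psi^\ad_{\cX}\Lambda$. It is an isomorphism when
$\cX$ is locally algebraizable, and when $\cX$ is adic over $\Spf R$.
\item Put $R\Psi_{\cX,c}\Lambda=R\Psi_{\cX,(\varnothing,\cX_\red)}\Lambda$. If $\cX$ is
pseudo-compactifiable, with geometric generic fiber $\cX_\geta$, there is a natural isomorphism
\[
 H^q_c(\cX_\geta,\Lambda)\cong H^q_c(\cX_\red,R\Psi_{\cX,c}\Lambda).
\]
\end{enumerate}
\end{thm}

In \cite{Mie} it is further assumed that $\cX$ is excellent, that $\cX_\red$ is separated and, in iv), that
$\cX$ is locally algebraizable. Under these assumptions we recover the same complex and the same
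isomorphism (Remarks \ref{rem:same-object} and \ref{rem:same-map}).

Mieda constructs the complex on the simplicial scheme of an affine covering, and he uses bisimplicial and
trisimplicial schemes to remove the choice. We keep his local formula and sheafify it, so that there is no
covering to choose and i) is automatic.

The main difficulty is iv). In \cite{Mie} the map is assembled from admissible blow-ups. After a reduction to
the algebraizable case, it is shown to be the transpose of Berkovich's isomorphism. This takes Poincar\'e
duality for adic spaces, Gabber's duality theorem for nearby cycles, and comparisons of dualizing complexes,
cup products and traces. We replace all of this by the following observation. Let $\cU=\Spf B$ be affine.
The same ring $B$, with the $\varpi$-adic topology for a uniformizer $\varpi$ of $R$, has an affinoid generic
fiber $D$. This space contains $\cU_\eta$ as an open subspace, and it computes the nearby cycle of $\Spec B$.
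(For $B=R[[t]]$ it is the open unit disc together with two boundary points.) Let $E\subset D$ be the open set
of points that specialize outside $\cU_\red$. A glance at stalks shows that, for a constant sheaf, taking
derived sections supported on $D\setminus E$ is the same as extending by zero from $\cU_\eta$.
This is a local form of iv), and the Leray spectral sequence makes it global.

Several ingredients are borrowed. The use of $\Spec B$ and of regular base change is Mieda's idea, and iii) is
deduced here, as in \cite{Mie}, from the comparison theorems of Berkovich and Huber. Berkovich's theorem is used
nowhere else. Lemma \ref{lem:tube} adapts the description of tubes in \cite{Bert} and
\cite[Lemma 3.13]{Hub98b}. Lemma \ref{lem:key} expresses the overconvergence of constant sheaves
(cf.\ \cite[8.2]{Hub96}); it is an \'etale analogue of Berthelot's exact sequence relating
$\underline{\Gamma}^\dagger$ and $j^\dagger$ \cite{Bert}. Proposition \ref{prop:global} follows the
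treatment of $\varpi$-adic formal schemes in \cite[Lemma 2.13]{Hub98a} and \cite[Section 4.2]{Mie}.
For later results on nearby cycles and compact supports, which we do not need, see \cite{GW} and
\cite[Appendix A]{HZ}.

The paper is arranged as follows. Section 2 fixes the formalism, states the theorems that we quote, and
studies the space $D$. Section 3 contains the construction and the proofs of i) and ii).
In Section 4 we prove iii) and iv).

\bigbreak
\noindent{\bfseries Notation}\quad
Let $k$ and $F$ be the residue field and the fraction field of $R$, and $\overline F$ a separable closure
of $F$. Put $\Lambda=\mathbb{Z}/\ell^n\mathbb{Z}$, where the prime $\ell$ is invertible in $R$. Sheaves are
\'etale sheaves of $\Lambda$-modules. For a locally closed subspace $V$, we write $\cF_V$ for the extension
by zero of $\cF|_V$.

Formal schemes are locally noetherian, and they and their morphisms are over $\Spf R$. We identify the \'etale
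sites of $\cX$ and $\cX_\red$. The generic fiber $\cX_\eta$ is the locus $\varpi\neq0$ in the adic space
$t(\cX)$ of \cite[Proposition 4.1]{Hub94}. The functor $\cU\mapsto\cU_\eta$ defines a morphism of \'etale
sites $\lambda_\cX\colon\cX_\eta\to\cX_\red$, natural in $\cX$ \cite[Lemma 3.5.1]{Hub96}.

We call $\cX$ \emph{special} if it is locally the formal spectrum of a quotient of some
$R\langle t_1,\dots,t_a\rangle[[t_{a+1},\dots,t_b]]$. Then $\cX_\eta$ is locally of finite type over $F$,
and $\cX_\geta$ denotes its base change to $\overline F$. Berkovich's complex $R\Psi^\ad_\cX\Lambda$ is the
derived direct image of $\Lambda$ under $\cX_\geta\to\cX_\eta\to\cX_\red$. (As in \cite{Mie}, we pass from
Berkovich spaces to adic spaces by \cite[8.3]{Hub96}. For non-special $\cX$ see Section \ref{subsec:quoted}.)
We call $\cX$ \emph{locally algebraizable} if it is locally the completion of an $R$-scheme of finite type
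along a closed subscheme of its special fiber.
A \emph{pseudo-compactification} of $\cX$ is an immersion into a separated special formal scheme $\cP$ such
that $\cP_\red$ is proper over $k$ and $\cP_\eta$ is partially proper over $F$. If one exists, $\cX$ is
\emph{pseudo-compactifiable}; it is then quasi-compact, separated and special.

\section{Preliminaries}
\subsection{Preliminaries on sheaves}\label{subsec:sheaves}
Let $(W_c)_{c\in\mathsf C}$ be a diagram of schemes or of analytic adic spaces. We tacitly bound the
cardinalities of all spaces, so that our index categories are essentially small. A \emph{sheaf on the diagram}
is a family of sheaves $\cF_c$ on $W_c$ with transition maps $f^*\cF_c\to\cF_{c'}$, for $f\colon c'\to c$,
that are compatible with identities and composition. They need not be isomorphisms.

The exact functor $\cF\mapsto\cF_c$ has the right adjoint $\cG\mapsto(\prod_{f\colon c\to c'}f_*\cG)_{c'}$, so
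there are enough injectives. It also has the exact left adjoint
$\cG\mapsto(\bigoplus_{f\colon c'\to c}f^*\cG)_{c'}$, so the components of an injective are injective.
Hence derived direct images and derived sections with supports can be formed on a diagram, and their
components are the usual ones. In particular $c\mapsto R\Gamma(W_c,\cF_c)$ is an object of the derived category
of presheaves on $\mathsf C$. A morphism in this category will be called \emph{functorial on $\mathsf C$}.

Now let $P$ be a presheaf on the category of affine formal schemes. For any $\cX$, restrict $P$ to the
affine formal schemes \'etale over $\cX$, and let $P_\cX$ be the associated sheaf on $\cX_\red$. The functor
$P\mapsto P_\cX$ is exact and commutes with inductive limits.
Let $f\colon\cX'\to\cX$ be a morphism and $\cU$ an affine formal scheme \'etale over $\cX$. An element of
$P(\cU)$ gives compatible elements of $P(\cU')$ for all affine $\cU'$ \'etale over $\cU\times_\cX\cX'$, and hence
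a section of $P_{\cX'}$ over $\cU\times_\cX\cX'$. This defines
\begin{equation}\label{eq:phi}
 \varphi_f\colon f_\red^*P_\cX\longrightarrow P_{\cX'}.
\end{equation}
By construction $\varphi_f$ is natural in $P$, compatible with composition, and an isomorphism if $f$ is
\'etale. Nothing changes if the formal schemes carry extra data that are pulled back along morphisms, or if
only adic morphisms are allowed.

\begin{lem}\label{lem:sheafify}
Let $\cF$ be a sheaf on the diagram of the generic fibers $\cX_\eta$, whose transition maps along \'etale
morphisms of formal schemes are isomorphisms. For $P(\cU)=R\Gamma(\cU_\eta,\cF)$ we have
$P_\cX=R\lambda_{\cX*}\cF$, and $\varphi_f$ is the base change morphism.
\end{lem}

\begin{proof}
Let $\cF\to\cJ$ be an injective resolution on the diagram. For affine $\cU$ \'etale over $\cX$, the transition
map $\Gamma(\cU,\lambda_{\cX*}\cJ_\cX)\to\Gamma(\cU_\eta,\cJ_\cU)=P(\cU)$ is a quasi-isomorphism, and these maps
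commute with morphisms in $\cX$. Now sheafify.
\end{proof}

\subsection{Preliminaries on nearby cycles}\label{subsec:quoted}
To keep all rings noetherian, we move $\overline F$ into the coefficients. Let $L$ be the direct image of
$\Lambda$ under $\Spec\overline F\to\Spec F$. Its pull-back to a scheme or an adic space over $F$ is again
denoted by $L$. Let $T$ be an $F$-scheme or an adic space locally of finite type over $F$, let
$p\colon T_\geta\to T$ be its base change to $\overline F$, and let $V\subset T$ be a locally closed subspace. Then
\begin{equation}\label{eq:L}
 Rp_*\Lambda_{V_\geta}=L_V.
\end{equation}
Indeed, the analogue for a finite separable extension of $F$ is clear, and one passes to the limit
(for adic spaces, by \cite[2.4]{Hub96}). Thus, with $j_\eta\colon X_\eta\hookrightarrow X$,
\[
 R\psi_X\Lambda=(Rj_{\eta*}L)|_{X_s},\qquad R\Psi^\ad_\cX\Lambda=R\lambda_{\cX*}L.
\]
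If $\cX$ is not special, we take the second formula as a definition.

Besides the foundations of \'etale cohomology, we quote three results. All of them are also used in \cite{Mie}.

\begin{thm}[regular base change, {\cite[Corollary 7.1.6]{Fuj}}]\label{thm:rbc}
Let $h\colon X'\to X$ be a regular morphism of locally noetherian $R$-schemes, $g\colon O\hookrightarrow X$ an
open immersion, and $g'$ its base change. Then $h^*Rg_*\to Rg'_*h^*$ is an isomorphism on $D^+(O,\Lambda)$.
\end{thm}

Let $X$ be a locally noetherian $R$-scheme and $\cX$ its completion along a closed subscheme $Y\subset X_s$.
For $U$ \'etale over $X$, with completion $\widehat U$, there is a natural morphism of \'etale sites
$\widehat U_\eta\to U_\eta$ \cite[3.5.12]{Hub96}. Pulling back sections along it defines
\[
 \gamma\colon(R\psi_X\Lambda)|_Y\longrightarrow R\lambda_{\cX*}L,
\]
and the same definition applies to diagrams of pairs $(X,Y)$. On the stalks at a geometric point of $Y$,
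$\gamma$ induces the pull-back
\begin{equation}\label{eq:gamma}
 \varinjlim_U H^q(U_\eta,L)\longrightarrow\varinjlim_U H^q(\widehat U_\eta,L),
\end{equation}
where $U$ runs through the affine \'etale neighborhoods of the point in $X$.

\begin{thm}\label{thm:comparison}
The morphism $\gamma$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $Y=X_s$ \textup{(Huber \cite[Theorem 3.5.13]{Hub96})};
\item $X$ is locally of finite type over $R$ \textup{(Berkovich \cite[Theorem 3.1]{Ber96})}.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Corollary 3.5.11]{Hub96}}]\label{thm:support}
Let $\cW$ be a noetherian $\varpi$-adic formal scheme and $\cW_0$ an open formal subscheme. If a sheaf $\cF$ on
$\cW_\eta$ vanishes outside $(\cW_0)_\eta$, then $R\lambda_{\cW*}\cF$ vanishes outside $\cW_0$.
\end{thm}

\subsection{Preliminaries on generic fibers}\label{subsec:D}
Let $\cU=\Spf B$ be an affine formal scheme and $I=(b_1,\dots,b_r)$ the largest ideal of definition of $B$.
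Since $\varpi\in I$, the ring $B$ is also $\varpi$-adically complete. Let $\cW$ be its formal spectrum for the
$\varpi$-adic topology, and put
\[
 W=\Spec B,\qquad T=\cU_\eta,\qquad D=\cW_\eta,\qquad
 E=\bigcup_{i=1}^r\{x\in D: |b_i(x)|=1\}.
\]
Then $\cU_\red$ is closed in $W_s$, the space $D$ is affinoid, and $E$ is the generic fiber of the open formal
subscheme $\cW\setminus\cU_\red$. In particular $E$ is quasi-compact and open in $D$. The identity of $B$ gives
morphisms $\cU\to\cW$ and $u\colon T\to D$, natural in $\cU$. \emph{We keep this notation whenever an affine
formal scheme $\cU$ is given.} For $x\in D$, let $\tilde x$ be its unique generalization of rank one.

\begin{lem}\label{lem:tube}
\begin{enumerate}
\item The morphism $u$ is an open immersion, with image $\{x\in D:\tilde x\notin E\}$.
\item If $V\subset T$ is a quasi-compact locally closed subspace, its closure in $D$ lies in $T$.
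Consequently $Ru_*L_V=L_V$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\ge1$, let $T_m\subset\Spa(B,B)$ and $D_m\subset D$ be the rational subsets defined by
$|b_i^m|\le|\varpi|\neq0$ for all $i$. Then $T_m=u^{-1}(D_m)$, and the $T_m$ cover $T$ because the $b_i$ are
topologically nilpotent for the $I$-adic topology. Let $B_m\subset B[1/\varpi]$ be the $B$-subalgebra
generated by the $b_i^m/\varpi$. Both $T_m$ and $D_m$ are the adic spectrum of $B[1/\varpi]$ with respect to the
integral closure of $B_m$; the ring of definition $B_m$ carries the $I$-adic topology in the first case and the
$\varpi$-adic topology in the second. These coincide, since $I^{rm}B_m\subset\varpi B_m\subset IB_m$.
Hence $u$ identifies $T$ with the open subspace $\bigcup_mD_m$.

As $|\varpi|<1$ on $D$, we have
\[
 D_m\subset\{x\in D:|b_i^{m+1}(x)|<|\varpi(x)|\text{ for all }i\}\subset D_{m+1},
\]
and the middle set is closed. So the closure of $D_m$ lies in $T$. This gives the first assertion of ii).
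The second can then be checked on the open covering of $D$ by $T$ and the complement of the closure of $V$,
where it is obvious.

If $x\in D_m$, then $\tilde x\in D_m$, so $\tilde x\notin E$. Conversely, suppose $\tilde x\notin E$. Then
$|b_i(\tilde x)|<1$ for all $i$. Since $\tilde x$ has rank one, it lies in some $D_m$. Therefore $x$ lies in the
closure of $D_m$, and hence in $T$.
\end{proof}

The next lemma is what replaces duality.

\begin{lem}\label{lem:key}
On $D$ we have $R\underline{\Gamma}_{D\setminus E}L=L_T$.
\end{lem}

\begin{proof}
Let $e\colon E\hookrightarrow D$ be the inclusion and $\overline x$ a geometric point over $x\in D$.
We must show that $(Re_*e^*L)_{\overline x}=0$ if $x\in T$, and that
$L_{\overline x}\to(Re_*e^*L)_{\overline x}$ is an isomorphism if $x\notin T$. The first holds because $T$ is
open and disjoint from $E$.

Let $x\notin T$. The strict localization of $D$ at $\overline x$ is $\Spa(C,C^+)$, with $C$ a separably closed
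field and $C^+$ a valuation ring. Since $e$ is quasi-compact, $(Re_*e^*L)_{\overline x}$ is the cohomology of
the inverse image of $E$ in $\Spa(C,C^+)$ \cite[2.5 and Proposition 2.6.1]{Hub96}. This inverse image is a
quasi-compact open subset, and it is non-empty because $\tilde x\in E$ by Lemma \ref{lem:tube} i).
Hence it is $\Spa(C,C')$ for a valuation ring $C'\supset C^+$, and so it is again strictly local.
As $L$ is constant on $\Spa(C,C^+)$, the cohomology is $L_{\overline x}$, placed in degree $0$.
\end{proof}

\section{The complex $R\Psi_{\cX,\cZ}\Lambda$}
\subsection{Construction}
Consider the category of couples $(X,Z)$, where $X$ is a locally noetherian $R$-scheme and $Z=(Z_1,Z_2)$ is a
pair of closed subsets of $X_s$. A morphism $(X',Z')\to(X,Z)$ is an $R$-morphism $f$ with $Z'=f^{-1}Z$.
Let $j$, $j_1$, $j_2$ be the inclusions into $X_s$ of $Z_2\setminus Z_1$, $X_s\setminus Z_1$ and
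$X_s\setminus(Z_1\cup Z_2)$. Then $Rj_*Rj^!$ is the derived functor of $\ker(j_{1*}j_1^*\to j_{2*}j_2^*)$, and
there is a distinguished triangle
\begin{equation}\label{eq:triangle}
 Rj_*Rj^!\longrightarrow Rj_{1*}j_1^*\longrightarrow Rj_{2*}j_2^*\xrightarrow{\ +1\ }.
\end{equation}
Form $Rj_*Rj^!R\psi\Lambda$ on the diagram $(X,Z)\mapsto X_s$, and represent it by a bounded below complex $K$ of
injectives. This complex is unique up to homotopy. Its component $K_{X,Z}$, or $K_X$ for short, is a complex of
injectives representing $Rj_*Rj^!R\psi_X\Lambda$.

For an affine formal scheme $\cU=\Spf B$, a pair $\cZ$ of closed formal subschemes of $\cU_s$ is given by two
ideals of $B/\varpi B$. It therefore defines a pair $Z$ of closed subsets of $W_s$, compatibly with pull-back.
So
\[
 P(\cU,\cZ)=\Gamma(W_s,K_{W,Z})
\]
is a complex of presheaves on the category of such couples $(\cU,\cZ)$.

\begin{defn}
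The complex $R\Psi_{\cX,\cZ}\Lambda$ is the sheafification $P_\cX$ of Section \ref{subsec:sheaves}. In other
words, it is the complex of sheaves on $\cX_\red$ associated with
\[
 \cU\longmapsto R\Gamma(W_s,Rj_*Rj^!R\psi_W\Lambda)\qquad(\cU\text{ affine and \'etale over }\cX).
\]
\end{defn}

\subsection{Basic properties}
\subsubsection{Functoriality}
For $f\colon\cX'\to\cX$, \eqref{eq:phi} is a morphism of complexes
\[
 \varphi_f\colon f_\red^*R\Psi_{\cX,\cZ}\Lambda\longrightarrow R\Psi_{\cX',f^{-1}\cZ}\Lambda.
\]
It is compatible with composition, and it is an isomorphism for \'etale $f$. If a group $G$ acts on $\cX$ and
preserves $\cZ$, the $\varphi_g$ make $R\Psi_{\cX,\cZ}\Lambda$ a complex of $G$-equivariant sheaves.
This proves Theorem \ref{thm:main} i).

The complex does not change if $\cZ_1$ and $\cZ_2$ are replaced by nilpotent thickenings. Hence
$R\Psi_{\cX,c}\Lambda$ is functorial for adic morphisms.

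\subsubsection{Comparison with schemes}
Schemes locally of finite type over $R$ are excellent, so the following proposition contains
Theorem \ref{thm:main} ii).

\begin{prop}\label{prop:scheme}
Let $X$ be an excellent $R$-scheme, $\cX$ its completion along a closed subscheme $Y\subset X_s$, and $\cZ$ the
pair induced by a pair $Z$ of closed subschemes of $X_s$. There is a quasi-isomorphism of complexes
$\rho\colon K_{X,Z}|_Y\to R\Psi_{\cX,\cZ}\Lambda$, natural in $(X,Y,Z)$.
\end{prop}

\begin{proof}
Let $U=\Spec A$ be \'etale over $X$, let $\widehat U=\Spf\widehat A$ be its completion, and put
$W=\Spec\widehat A$. The transition map of $K$ along $h\colon W\to X$ gives
\[
 \Gamma(U_s,K_X)\longrightarrow\Gamma(W_s,K_W)=P(\widehat U,\cZ).
\]
These maps define $\rho$. It is natural because the transition maps are compatible with composition.

The morphism $h$ is regular, since $A$ is excellent \cite[(7.8.3) (v)]{EGA}. By Theorem \ref{thm:rbc}, $h^*$
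commutes with $R\psi$, $Rj_{1*}$ and $Rj_{2*}$. So $h^*K_X\to K_W$ is a quasi-isomorphism, by
\eqref{eq:triangle}.

Now let $U$ run through the affine \'etale neighborhoods of a geometric point $\overline y$ of $Y$. The
$\widehat U$ are cofinal among the \'etale neighborhoods of $\overline y$ in $\cX$, because \'etale $Y$-schemes
lift locally to \'etale $X$-schemes. With $A_\infty=\varinjlim_U\widehat A$, we get
\[
 H^q(R\Psi_{\cX,\cZ}\Lambda)_{\overline y}=\varinjlim_UH^q(W_s,h^*K_X)
 =H^q(\Spec A_\infty/\varpi A_\infty,K_X).
\]
Each $\widehat A$ is henselian along the ideal of $Y$, hence so is $A_\infty$. The quotient of $A_\infty$ by this
ideal is the strict henselization of $Y$ at $\overline y$. Therefore $A_\infty$ is a strictly henselian local ring,
and the last group is $H^q(K_X)_{\overline y}$. Under this identification $\rho$ induces the identity.
\end{proof}

\begin{rem}\label{rem:same-object}
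Let $\cX$ be excellent, that is, let the rings of its affine open subsets be excellent, and let $\cX_\red$ be
separated. Take the \v Cech nerve $a\colon U_\bullet\to\cX_\red$ of an affine open covering of $\cX$, and let
$W_\bullet$ be the simplicial scheme obtained by replacing each intersection $\Spf B$ by $\Spec B$.
The complex defined in \cite[Section 3.1]{Mie} is $Ra_*(K_{W_\bullet}|_{U_\bullet})$.
Proposition \ref{prop:scheme}, applied to the $W_m$, gives a quasi-isomorphism
$K_{W_\bullet}|_{U_\bullet}\to a^*R\Psi_{\cX,\cZ}\Lambda$. Since $Ra_*a^*=\mathrm{id}$, the two definitions agree.
\end{rem}

\section{Comparison with the generic fiber}
\subsection{Berkovich's formal nearby cycle}
\begin{proof}[Proof of Theorem \ref{thm:main} \textup{iii)}]
Theorem \ref{thm:comparison} i) and restriction along $u$ give morphisms
\[
 R\Gamma(W_s,R\psi_W\Lambda)\xrightarrow[\cong]{\ \gamma\ }R\Gamma(D,L)\xrightarrow{\ u^*\ }R\Gamma(T,L),
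\]
functorial on the category of affine formal schemes $\cU$. Sheafifying and using Lemma \ref{lem:sheafify}, we
obtain a morphism $\varepsilon\colon R\Psi_\cX\Lambda\to R\Psi^\ad_\cX\Lambda$, natural in $\cX$.

If $\cX$ is adic over $\Spf R$, then $T=D$ for every affine $\cU$ \'etale over $\cX$, so $\varepsilon$ is an
isomorphism. In the locally algebraizable case we may assume that $\cX$ is the completion of an $R$-scheme $X$ of
finite type, as the question is local. By construction, the map induced by $\varepsilon\circ\rho$ on stalks
pulls back a class in $H^q(U_\eta,L)$ along
\[
 \widehat U_\eta=T\longrightarrow D\longrightarrow W_\eta\longrightarrow U_\eta.
\]
So it is the map \eqref{eq:gamma}, which is bijective by Theorem \ref{thm:comparison} ii). Since $\rho$ is a
quasi-isomorphism, $\varepsilon$ is an isomorphism.
\end{proof}

\subsection{Compactly supported cohomology}
We compare both sides of Theorem \ref{thm:main} iv) with the cohomology of $R\lambda_{\cX*}L_V$, where $V$ runs
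through the quasi-compact open subsets of $\cX_\eta$. Note that an adic morphism of quasi-compact formal
schemes is quasi-compact on generic fibers, since it pulls back rational subsets to rational subsets.

\subsubsection{The local step}
\begin{prop}\label{prop:local}
For a quasi-compact formal scheme $\cX$ there are morphisms
\[
 \theta_V\colon R\lambda_{\cX*}L_V\longrightarrow R\Psi_{\cX,c}\Lambda,
\]
compatible with enlarging $V$ and with pull-back by adic morphisms. They induce isomorphisms
$\varinjlim_VR^q\lambda_{\cX*}L_V\cong H^q(R\Psi_{\cX,c}\Lambda)$ of sheaves on $\cX_\red$.
\end{prop}

\begin{proof}
Let $\mathsf C$ be the category of couples $(\cU,V)$ with $\cU$ affine and $V\subset T$ quasi-compact open.
A morphism $(\cU',V')\to(\cU,V)$ is an adic morphism $f$ with $f_\eta^{-1}(V)\subset V'$. For such an $f$, the
inverse image of $E$ in $D'$ is $E'$, so that of $T$ is $T'$ by Lemma \ref{lem:tube} i). Hence
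$L_V\subset L_T\subset L$ are sheaves on the diagram $(\cU,V)\mapsto D$, and the following morphisms are
functorial on $\mathsf C$:
\begin{align*}
 R\Gamma(T,L_V)&\xleftarrow{\ \cong\ }R\Gamma(D,L_V)&&\text{by Lemma \ref{lem:tube} ii)}\\
 &\xrightarrow{\,(*)\,}R\Gamma(D,L_T)\\
 &\xrightarrow{\ \cong\ }R\Gamma_{D\setminus E}(D,L)&&\text{by Lemma \ref{lem:key}}\\
 &\ =\ R\Gamma_{\cU_\red}(W_s,R\lambda_{\cW*}L)&&\text{as }E=(\cW\setminus\cU_\red)_\eta\\
 &\xleftarrow{\ \cong\ }R\Gamma_{\cU_\red}(W_s,R\psi_W\Lambda)&&\text{by Theorem \ref{thm:comparison} i).}
\end{align*}
Given $V\subset\cX_\eta$, equip each affine $\cU$ \'etale over $\cX$ with the inverse image of $V$, and sheafify.
The first term gives $R\lambda_{\cX*}L_V$ by Lemma \ref{lem:sheafify}, and the last gives $R\Psi_{\cX,c}\Lambda$
by definition. This is $\theta_V$. Its compatibilities follow from the naturality of \eqref{eq:phi} in $P$;
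enlarging $V$ is the case $f=\mathrm{id}$.

For fixed $\cU$, the inverse images of the sets $V$ exhaust $T$. Since $D$ is affinoid, $H^q(D,-)$ commutes
with filtered inductive limits. Therefore $(*)$ induces an isomorphism on cohomology in the limit over $V$.
This remains true after sheafification.
\end{proof}

\subsubsection{The global step}
\begin{prop}\label{prop:global}
For a pseudo-compactifiable formal scheme $\cX$ there are canonical isomorphisms
\[
 \xi_V\colon H^q_c(V_\geta,\Lambda)\xrightarrow{\ \cong\ }H^q_c(\cX_\red,R\lambda_{\cX*}L_V).
\]
They are compatible with enlarging $V$, with push-forward by open immersions, and with pull-back by proper
morphisms between pseudo-compactifiable formal schemes.
\end{prop}

\begin{proof}
Choose a pseudo-compactification $\cX\hookrightarrow\cP$, so that $\cX$ is closed in an open formal subscheme
$\cP_0$ of $\cP$. Regard $V$ as a locally closed subspace of $\cP_\eta$ and put $M=R\lambda_{\cP*}L_V$.

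We claim that $M$ is the extension by zero of $R\lambda_{\cX*}L_V$. This holds over $\cP_0$, because direct
image under a closed immersion is extension by zero. It remains to see that $M$ vanishes on
$N=\cU\setminus\cP_0$ for each affine open $\cU\subset\cP$. The subspace $V\cap T$ is quasi-compact. So, writing
$i\colon\cU_\red\hookrightarrow W_s$, we get from Lemma \ref{lem:tube} ii)
\[
 i_*(M|_{\cU_\red})=R\lambda_{\cW*}Ru_*L_{V\cap T}=R\lambda_{\cW*}L_{V\cap T}.
\]
The set $N$ is closed in $\cW$, and $V\cap T\subset(\cW\setminus N)_\eta$. The claim now follows from
Theorem \ref{thm:support}.

Since $\cP_\geta$ is partially proper, the closure of the quasi-compact subspace $V_\geta$ in it is proper, and
it may be used to compute $H^q_c(V_\geta,\Lambda)$ \cite[5.4]{Hub96}. This fact, \eqref{eq:L}, the Leray spectral
sequence and the claim give, in that order,
\begin{equation}\label{eq:xi}
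\begin{split}
 H^q_c(V_\geta,\Lambda)&=H^q(\cP_\geta,\Lambda_{V_\geta})=H^q(\cP_\eta,L_V)\\
 &=H^q(\cP_\red,M)=H^q_c(\cX_\red,R\lambda_{\cX*}L_V).
\end{split}
\end{equation}
We let $\xi_V$ be the composite. For fixed $\cP$ it is compatible with enlarging $V$. It is also compatible with
replacing $\cX$ by an open formal subscheme whose generic fiber contains $V$, as this does not change $M$.

Let $f\colon\cX'\to\cX$ be proper, $V'=f_\eta^{-1}(V)$, and $\cX'\hookrightarrow\cP'$ a pseudo-compactification.
Suppose first that $f$ extends to a morphism $g\colon\cP'\to\cP$, not necessarily adic. The immersion
$\cX'\to g^{-1}(\cX)$ is closed, because $f_\red$ is proper and $g_\red$ is separated. Hence $V'$ is closed in
$g_\eta^{-1}(V)$, and restriction to $V'$ defines morphisms
\[
 g_\geta^*\Lambda_{V_\geta}\to\Lambda_{V'_\geta},\qquad g_\eta^*L_V\to L_{V'},\qquad g_\red^*M\to M'.
\]
They induce compatible pull-backs on the three middle terms of \eqref{eq:xi}. The first of these is the usual
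description of $f_\geta^*$ on $H^q_c$ in terms of compactifications. As for the third, $g_\red^*M$ is extended
by zero from $g^{-1}(\cX)_\red$, and $M'$ is extended by zero from its closed subset $\cX'_\red$. So
$g_\red^*M\to M'$ is determined by its restriction to $\cX'_\red$. By transitivity, this restriction is the base
change morphism $f_\red^*R\lambda_{\cX*}L_V\to R\lambda_{\cX'*}L_{V'}$. Thus the third pull-back is $f^*$ on the
last term of \eqref{eq:xi}, and $\xi_{V'}\circ f_\geta^*=f^*\circ\xi_V$.

In general, the graph of $f$ gives an immersion $\cX'\hookrightarrow\cP'\times_{\Spf R}\cP$. It is a
pseudo-compactification, since the generic fiber commutes with products of special formal schemes.
The two projections extend $\mathrm{id}_{\cX'}$ and $f$, so the previous paragraph applies to both.
Taking $f=\mathrm{id}$ shows that $\xi_V$ is independent of $\cP$, and the compatibility with an arbitrary
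proper $f$ follows.
\end{proof}

\subsubsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main} \textup{iv)}]
The space $\cX_\eta$ is separated. By Lemma \ref{lem:tube} ii), applied to a finite affine covering of $\cX$,
each $V$ has quasi-compact closure in it. So $\cX_\eta$ and $\cX_\geta$ are taut, and
$H^q_c(\cX_\geta,\Lambda)=\varinjlim_VH^q_c(V_\geta,\Lambda)$ by \cite[Proposition 5.4.5]{Hub96}. Consider
\[
 \varinjlim_VH^q_c(V_\geta,\Lambda)\xrightarrow{\ \xi\ }\varinjlim_VH^q_c(\cX_\red,R\lambda_{\cX*}L_V)
 \xrightarrow{\ \theta\ }H^q_c(\cX_\red,R\Psi_{\cX,c}\Lambda).
\]
The map $\xi$ is an isomorphism by Proposition \ref{prop:global}. The functors $H^p_c(\cX_\red,-)$ commute with
filtered inductive limits of sheaves. So $\theta$ is an isomorphism by Proposition \ref{prop:local} and the
hypercohomology spectral sequence.

By the same two propositions, $\theta\circ\xi$ does not depend on the pseudo-compactification, and it commutes
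with push-forward by open immersions and with pull-back by proper morphisms. In particular it commutes with the
automorphisms of $\cX$.
\end{proof}

\begin{rem}\label{rem:same-map}
If $\cX$ is $\varpi$-adic, we may take $V=\cX_\eta$. Then $\theta_V=\varepsilon^{-1}$, and \eqref{eq:xi} is the
inverse of the map $\xi_\cX$ of \cite[Section 4.2]{Mie}. So $\theta\circ\xi$ is the map denoted there by
$\varepsilon_*$. For general $\cX$, Mieda defines $\varepsilon_*$ from the $\varpi$-adic case by requiring
compatibility with open immersions and admissible blow-ups. Our isomorphism has both compatibilities, so it
equals $\varepsilon_*$ in general.
\end{rem}

\end{document}
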